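# A faithful translation of Kochen–Specker contextuality into extended Wigner's friend arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Local Friendliness (LF) no-go theorem rests on weaker assumptions than Bell's theorem, and every possibilistic quantum proof of Kochen–Specker contextuality is known to yield a proof of it. We show that this connection is quantitative, holds in both directions, and covers all forms of Kochen–Specker contextuality. For any measurement scenario, we construct an extended Wigner's friend scenario with two superobservers, together with an affine map on behaviors, such that a behavior is noncontextual if and only if its image satisfies LF. Quantum behaviors in any dimension are mapped to quantum behaviors. With no runs discarded, the fraction of the image that LF cannot explain equals $\eta$ times the contextual fraction, where $\eta$ can be arbitrarily close to 1. In finite dimension, the same holds for bipartite Bell nonlocality. We also determine which measurements the friends must observe in compatibility-graph scenarios, prove that the length of their records is optimal up to a constant factor among affine translations of polynomial size, and show that protocols of our type cannot reach $\eta=1$.

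## 1 Introduction

Extended Wigner's friend arguments ask whether an observer's experience can be an absolute fact when that observer is also a controllable quantum system [1,2]. The Local Friendliness (LF) no-go theorem [2] turns this question into inequalities on observable data. Its assumptions concern only outcomes that somebody observes. Kochen–Specker noncontextuality (KSNC), in contrast, assigns values to all measurements, whether or not they are performed.

Walleghem, Yīng, Wagner and Schmid [3] connected the two notions. They showed that every *possibilistic* quantum proof of contextuality can be translated into a proof of the LF theorem (see also [4, Theorem 4.1]). For $n$ binary measurements, their construction uses $n$ distant parties and conditions on an event of probability $2^{-n}$. It does not cover probabilistic contextuality, such as the maximal violation of the KCBS inequality [5]. It also gives neither a converse nor a relation between the sizes of the two violations.

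A second route, noted in [3], passes through Bell nonlocality, since Bell polytopes are the LF polytopes of suitable sequential scenarios [3,6–8]. Cabello [9] converts any finite-dimensional example of contextuality into a Bell violation by enlarging its measurements to a state-independent proof. The resulting violation belongs to the enlarged set and no longer depends on the original state. Cabello points out that the original quantum-classical gap is not preserved, and suggests that no general method can preserve it. Other translations replace the LF assumptions by different ones [10,11], concern generalized noncontextuality [12], or work with abstract behaviors rather than quantum realizations [13].

Can all Kochen–Specker contextuality be translated so that LF is violated exactly when the original behavior is contextual? Can the amount of contextuality survive? How much do the friends need to observe?

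We answer the first two questions affirmatively in Section 3, after reviewing the background in Section 2. The main result, Theorem 1, identifies the KSNC polytope with an affine slice of an LF polytope and preserves the contextual fraction up to a factor arbitrarily close to 1. It includes the possibilistic result of [3] as a special case. Section 4 addresses the third question and gives lower bounds.

The construction uses several known ideas. Enforcing noncontextuality by perfect correlations goes back to Stairs and to Heywood and Redhead [14]. Letting a distant party either steer to the contextual state or learn an outcome is the strategy of [3]. Naming the first of many pairs on which steering succeeds is a standard form of remote state preparation [15], used in [16] to derive Bell inequalities. Relabeling outcomes with shared randomness is also standard [17].

## 2 Background

### 2.1 Kochen–Specker noncontextuality and the contextual fraction

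A measurement scenario consists of a set $X$ of $n$ measurements and a family $\mathcal C$ of $K$ contexts covering $X$, each of size at most $k$ [18]. We take all outcomes in $\mathbb Z_q$, with $q\ge2$, adding impossible outcomes where necessary. A subset of a context is called *compatible*.

A *behavior* $e$ assigns a distribution $e_C$ on $\mathbb Z_q^C$ to each context. We always assume no-disturbance, so every compatible set $A$ has a well-defined marginal $e_A$.

A behavior is *quantum* if
$$e_A(u)=\langle\psi|\Pi_{A,u}|\psi\rangle,\qquad \Pi_{A,u}=\prod_{i\in A}\Pi_{i,u_i},$$
for a unit vector $\psi$ in a Hilbert space $\mathcal H$ and projective measurements $\{\Pi_{i,o}\}_{o\in\mathbb Z_q}$ that commute within each context. The dimension may be infinite. Mixed states are included by purification.

For $S\subseteq X$, let $\mathcal N_S$ be the convex hull of the behaviors in which every measurement in $S$ has a deterministic outcome. This is the analogue of a partially deterministic polytope [8,19]. Define
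$$\mathrm{CF}_S(e)=1-\max\{w:\ w e'\le e\text{ for some }e'\in\mathcal N_S\},$$
where inequalities between tables are entrywise. Then $\mathcal N_X$ is the KSNC polytope, and $\mathrm{CF}:=\mathrm{CF}_X$ is the contextual fraction [20]. A behavior is *possibilistically contextual* if no member of $\mathcal N_X$ has the same support.

### 2.2 The Local Friendliness assumptions

An LF scenario specifies choices, observed events, their spacetime order, and which events are published. Some observers, called friends, work in sealed laboratories. A superobserver can read a friend's record or reverse the friend's measurement. Local Friendliness is the conjunction of two assumptions [2,3].

**Assumption 1 (Absoluteness of Observed Events).** Each event observed by anyone has a single value, common to all observers.

**Assumption 2 (Local Agency).** A free choice is independent of any collection of relevant events lying outside its future light cone.

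The first assumption supplies, for each setting of the choices, a joint distribution of all the events observed in such runs. The second equates certain marginals of these distributions. A family of distributions obeying these equations is an *LF model*. The tables of published data that admit an LF model form the LF polytope $\mathcal L$.

We quantify the violation of LF by a table $\wp$ through
$$\mathrm U(\wp)=1-\max\{w:\ w\wp'\le\wp\text{ for some }\wp'\in\mathcal L\}.$$
See [21] for related measures. Note that $\mathrm U(\wp)=0$ exactly when $\wp\in\mathcal L$. We call $\wp$ a *possibilistic* violation of LF if no member of $\mathcal L$ has the same support.

As usual, quantum predictions are computed by treating a friend's measurement as a unitary and applying the Born rule to published data.

## 3 Constructing Local Friendliness scenarios from arbitrary contextual behaviors

### 3.1 The KCBS example

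Take five rank-one qutrit projectors, with cyclic neighbors orthogonal, and a state $\psi$ giving each of them probability $1/\sqrt5$ [5]. The contexts are the neighboring pairs. In a uniformly chosen context, the two outcomes differ with probability $2/\sqrt5$, whereas the KSNC bound is $4/5$.

Let $e'$ be the uniform mixture of the five assignments that give the value 1 to exactly two non-neighbors. Let $e''$ give the outcomes $01$ and $10$ probability $1/2$ each in every context. The quantum behavior is
$$e=(5-2\sqrt5)\,e'+(2\sqrt5-4)\,e''.$$
Together with the bound $4/5$, this gives $\mathrm{CF}(e)=2\sqrt5-4$. Since $e$ and $e'$ have the same support, $e$ is not possibilistically contextual.

Now let two wings share a maximally entangled pair of qutrits. Alice's friend performs measurement 1. Bob's friend, Debbie, tests whether her qutrit is in the conjugate state $\bar\psi$. Each superobserver either reads their friend's record, or reverses the friend's measurement and measures a context. Bob uses conjugate projectors, so the wings agree on every measurement they have in common.

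Assume LF, and condition on the two friends' outcomes, with Debbie's test successful. Alice's outcome for a given measurement equals Bob's whenever both perform it. Bob's statistics cannot depend on her context, so her conditional behavior is non-disturbing. In that behavior, measurement 1 has the value seen by her friend. The other four measurements form a path, on which every behavior is noncontextual.

Hence LF makes Alice's behavior noncontextual in the runs where Debbie succeeds. According to quantum theory, that behavior is $e$, a contradiction.

This argument has three shortcomings, each of which has a remedy.

1. Debbie succeeds in only one run out of three. We will use $N$ entangled pairs, called *ports*.
2. The table contains correlations that are not determined by $e$, and these could violate LF on their own. We will hide them with *pads*, that is, shared random shifts of the outcomes.
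3. A maximally entangled state on $\mathcal H$ requires finite dimension. We will entangle only a small subspace, and let Bob announce by a *flag* whether he can predict Alice's outcome.

### 3.2 The general scenario and its LF constraints

Fix $N\ge1$ and compatible sets $S_1,\dots,S_r$ with union $S$. One possible choice is the list of all singletons, for which $S=X$. Superscripts $l\in\{1,\dots,N\}$ label ports. The two wings are spacelike separated.

**Alice's wing.** The friends $F_1,\dots,F_r$ act in turn. Friend $F_t$ observes $f_t=(f_t^l)_l$, with $f_t^l\in\mathbb Z_q^{S_t}$. Alice then either publishes $f_t$ and stops, or reverses that measurement and continues. After $r$ reversals, she chooses a context $C$ and publishes outcomes $a^l\in\mathbb Z_q^C$.

We summarize her choices by $x\in\{1,\dots,r\}\sqcup\mathcal C$. We write $A=S_t$ and $a=f_t$ when $x=t$, and $A=C$ when $x=C$.

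**Bob's wing.** Debbie observes a record $c$. It is either $j=0$, or a pair $(j,s)$ with $1\le j\le N$ and $s\in\mathbb Z_q^X$. Bob then chooses a context $y$ and obtains flags $g\in\{0,1\}^N$. Port $l$ is *flagged* if $g^l=1$. Only after this does he choose $z\in\{1,2\}$.

- If $z=1$, he publishes $g$ and Debbie's record $c$.
- If $z=2$, he reverses Debbie's measurement, obtains an outcome $b^l\in\mathbb Z_q^y$ on each flagged port, and publishes $(g,b)$.

Write $f=(f_1,\dots,f_r)$. In a run with $x=C$ and $z=2$, all of $f,a,c,g,b$ are observed, so they have a joint distribution $P_{C,y}$. The choices to publish early come after the events being published. By Local Agency, the distributions for all other runs are therefore marginals of the $P_{C,y}$. Applied to the choices $C$ and $y$, Local Agency gives
$$P_{C,y}(f,c,g,b)\ \text{ is independent of }C,\tag{1}$$
$$P_{C,y}(f,a,c)\ \text{ is independent of }y.\tag{2}$$

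Conversely, any family satisfying (1) and (2) defines distributions for all runs by marginalization, and these obey Local Agency for every choice. An LF model is thus exactly such a family. Its table consists of the marginals on $(a,g,c)$ for $z=1$ and on $(a,g,b)$ for $z=2$, with $f_t$ in place of $a$ when $x=t$.

### 3.3 The quantum protocol

Fix a quantum realization of $e$. We use a $D$-dimensional subspace $V$ and, for each context, an $R$-dimensional subspace $V_C$ such that
$$\psi\in V_C\subseteq V,\qquad \Pi_{C,u}V_C\subseteq V_C\ \text{ for all }u.\tag{3}$$

If $\dim\mathcal H=d<\infty$, one can take $V_C=V=\mathcal H$, so that $D=R=d$. Appendix A shows that, in any dimension, one can take
$$R=q^k,\qquad D=(K+1)q^k,\tag{4}$$
after appending to $\mathcal H$ a summand on which every measurement gives 0.

Let $\varphi_1,\dots,\varphi_D$ be an orthonormal basis of $V$, and set
$$|\Omega\rangle=D^{-1/2}\sum_{\alpha=1}^D|\varphi_\alpha\rangle|\alpha\rangle\in\mathcal H\otimes\mathbb C^D.$$
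For an operator $Q$ supported on $V$, let $\bar Q$ be its transpose in this basis, acting on $\mathbb C^D$. Write $E=|\psi\rangle\langle\psi|$, and let $G_C$ project onto $V_C$.

The source distributes $N$ copies of $\Omega$. It also gives both wings the same independent, uniformly random pads $s^1,\dots,s^N\in\mathbb Z_q^X$. The agents proceed as follows.

1. Each measurement in Alice's wing is the original measurement of the relevant set $A$, performed on every port. A result $u^l$ is recorded as $u^l+s^l|_A$.
2. Debbie finds the first port $j$ that passes the test $\bar E$, and records $c=(j,s^j)$. If no port passes, she records $j=0$.
3. Bob obtains his flags by testing $\bar G_y$ on every port.
4. If $z=2$, he measures the projectors $\overline{\Pi_{y,v}G_y}$ on each flagged port. A result $v^l$ is recorded as $b^l=v^l+s^l|_y$.

To describe the predictions, draw independent pairs of bits $(h^l,g^l)$ with values $(1,1)$, $(0,1)$ and $(0,0)$, having probabilities $1/D$, $(R-1)/D$ and $(D-R)/D$. Let $j$ be the first $l$ with $h^l=1$, or 0 if there is none. Denote the law of $(g,j)$ by $\pi$, and put
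$$\eta=\pi(j\ge1)=1-(1-1/D)^N.$$

For *any* behavior $e$, define a table $\Phi(e)$ by
$$\Phi(e)(a,g,j,s\,|\,x,y,1)=\pi(g,j)\,q^{-n-|A|(N-1)}\,e_A(a^j-s|_A)\qquad(j\ge1),\tag{5}$$
$$\Phi(e)(a,g,0\,|\,x,y,1)=\pi(g,0)\,q^{-|A|N},\tag{6}$$
$$\Phi(e)(a,g,b\,|\,x,y,2)=\pi(g)\prod_{l:\,g^l=0}q^{-|A|}\prod_{l:\,g^l=1}q^{-|A\cup y|}\,\big[a^l=b^l\text{ on }A\cap y\big].\tag{7}$$
Here $[\,\cdot\,]$ is 1 if its condition holds and 0 otherwise. The map $\Phi$ is affine and injective.

**Lemma 1.** *The quantum protocol produces the table $\Phi(e)$.*

The proof is in Appendix A. In particular, the published data depend on the realization only through $e$ and the integers $D,R$.

### 3.4 The no-go theorem

**Theorem 1.** *Fix a measurement scenario, compatible sets $S_1,\dots,S_r$ with union $S$, and integers $N\ge1$ and $D\ge R\ge1$ with $D\ge2$. For every behavior $e$:*

*(a) $\mathrm U(\Phi(e))=\eta\,\mathrm{CF}_S(e)$. In particular, $\Phi(e)\in\mathcal L$ if and only if $e\in\mathcal N_S$.*

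*(b) $\Phi(e)$ has the support of a member of $\mathcal L$ if and only if $e$ has the support of a member of $\mathcal N_S$.*

*(c) For the choice (4), $\Phi(e)$ is realized in unitary quantum theory whenever $e$ is quantum, in any dimension.*

The proof is in Appendix B.

For $S=X$, the theorem says that $e$ is contextual exactly when $\Phi(e)$ violates LF, and possibilistically contextual exactly when the violation is possibilistic. For $0<\epsilon<1$, taking $N=\lceil D\ln(1/\epsilon)\rceil$ gives
$$(1-\epsilon)\,\mathrm{CF}(e)\le \mathrm U(\Phi(e))\le\mathrm{CF}(e).$$
This concerns the complete table, including the runs with $j=0$.

### 3.5 Translating noncontextuality inequalities

After shifting and rescaling, any noncontextuality inequality takes the form
$$\beta(e):=\sum_C\mu_C\sum_u\gamma_C(u)\,e_C(u)\le\beta_0,\tag{8}$$
where $\mu$ is a probability distribution and $0\le\gamma_C(u)\le1$. We assume $0\le\beta_0\le1$, which excludes only trivial cases.

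In a run with $(x,y,z)=(C,C,1)$, assign the score $\gamma_C(a^j-s|_C)$ if $j\ge1$, and the score $\beta_0$ if $j=0$. Let $\sigma_C$ be the expected score.

Let $\mathrm{mis}(x,y)$ be the probability, in the setting $(x,y,2)$, that some flagged port has $a^l\ne b^l$ on $A\cap y$. Define the penalty
$$\Delta_C=\wp(j\ge1,\ g^j=0\,|\,C,C,1)+\mathrm{mis}(C,C)+\sum_{t=1}^r\mathrm{mis}(t,C).$$

**Corollary 1.** *Let $S=X$. Every $\wp\in\mathcal L$ satisfies*
$$\mathcal B(\wp):=\sum_C\mu_C(\sigma_C-\Delta_C)\le\beta_0.\tag{9}$$
*Moreover, $\mathcal B\le1$ on all tables, and $\mathcal B(\Phi(e))-\beta_0=\eta\,(\beta(e)-\beta_0)$.*

The inequality (9) does not assume perfect correlations, so its violation tolerates sufficiently small noise.

When $D=R$, all flags equal 1 and the choice of $y$ is immaterial for $z=1$. Dropping the friends then leaves a Bell experiment. Alice chooses a context, and Bob chooses either a context or Debbie's measurement.

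**Corollary 2.** *Suppose that $e$ is realized by a pure state in dimension $2\le d<\infty$, and let $\eta=1-(1-1/d)^N$. There is a bipartite Bell experiment on $N$ maximally entangled pairs, with $K$ and $K+1$ settings, whose nonlocal fraction is $\eta\,\mathrm{CF}(e)$. Each inequality (8) gives a Bell inequality with local bound $\beta_0$, algebraic maximum at most 1, and value $\beta_0+\eta(\beta(e)-\beta_0)$ in this experiment.*

Here the nonlocal fraction is defined like $\mathrm U$, with the Bell polytope in place of $\mathcal L$. Both corollaries are proved in Appendix C. Thus the gap discussed in [9] can be preserved with an arbitrarily small relative loss, for every finite-dimensional form of state-dependent contextuality.

## 4 Bounding the resources needed for the translation

### 4.1 Which measurements must the friends observe?

Theorem 1 shows that observing $S$ suffices precisely when $\mathcal N_S=\mathcal N_X$. For scenarios defined by a compatibility graph, this has a simple criterion. Recall that a graph is *chordal* if it has no induced cycle of length at least four.

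**Theorem 2.** *Let the contexts be the maximal cliques of a graph $\mathcal G$. The following are equivalent.*

*(i) Deleting $S$ from $\mathcal G$ leaves a chordal graph.*

*(ii) $\mathrm U(\Phi(e))=\eta\,\mathrm{CF}(e)$ for every behavior $e$.*

*(iii) $\Phi(e)$ violates LF for every contextual quantum behavior $e$.*

The proofs for this section are in Appendix D.

Every cycle scenario therefore needs just one friend in each wing. For KCBS, we can take $D=R=3$, which gives a two-friend scenario of the original kind [2], with
$$\mathrm U=\big(1-(2/3)^N\big)(2\sqrt5-4).$$
Twelve ports give $\mathrm U>0.468$, compared with $\mathrm{CF}\approx0.472$.

For the Peres–Mermin square, it suffices that two friends of Alice observe one row each. One Bob and his friend then replace the six Bobs of [3].

### 4.2 How much must the friends record?

Could a different construction use much shorter records? The next result applies to every finite LF scenario, with any number of wings. Let $T$ be the number of entries in its table. Suppose that, in each setting, the observed but unpublished events take at most $M$ joint values.

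**Theorem 3.** *Consider the measurement scenario with $n=2m\ge6$ binary measurements whose compatibility graph is the complete bipartite graph $K_{m,m}$. Let $\Lambda$ be an affine map from its behaviors to the tables of an LF scenario. Suppose that, for quantum $e$, we have $\Lambda(e)\in\mathcal L$ if and only if $e$ is noncontextual. Then*
$$T\,M\ge(3/2)^{m-1}.$$

If $T$ is polynomial in $n$, the unpublished records must therefore hold at least $0.29\,n-O(\log n)$ bits.

Our construction attains this order. Take $N=1$, let each $S_t$ be a singleton with $S=X$, and let Bob publish only $(g,j,s|_y)$ when $z=1$. Theorem 1(a) remains true for this coarser table, as noted in Appendix B. For an arbitrary measurement scenario, it has
$$T=O\big((n+K)Kq^{2k}\big),\qquad \log_2M\le2n\log_2q+1.$$

### 4.3 How many ports are needed?

The loss $1-\eta$ cannot be removed by choosing a better entangled state, or better measurements for Debbie and Bob.

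Every contextual realization contains a projector $\Pi=\Pi_{i,o}$ whose variance $\delta^2$ in $\psi$ is positive. Write $\Pi^{(j)}$ and $E^{(j)}$ for $\Pi$ and $|\psi\rangle\langle\psi|$ acting on Alice's port $j$.

**Theorem 4.** *Let $\Psi\in\mathcal H^{\otimes N}\otimes\mathcal H_B$ be a unit vector and $\{D_j\}_{j=0}^N$ a projective measurement on $\mathcal H_B$. Suppose that for each $j\ge1$ there are mutually orthogonal projectors $B_j,B'_j$ on $\mathcal H_B$ such that*

*(i) outcome $j$ steers port $j$ to $\psi$, that is, $E^{(j)}D_j\Psi=D_j\Psi$;*

*(ii) $B_j$ and $B'_j$ predict $\Pi$ on that port, that is, $\Pi^{(j)}B_j\Psi=B_j\Psi$ and $\Pi^{(j)}B'_j\Psi=0$;*

*(iii) outcome $j$ guarantees a conclusive prediction, that is, $D_j\le B_j+B'_j$.*

*Then the failure probability satisfies $\|D_0\Psi\|^2\ge\frac12(\delta^2/N)^N$.*

Our protocol has this form, with $B_j$ and $B'_j$ given by $\overline{\Pi G_y}$ and $\overline{(1-\Pi)G_y}$ on port $j$, for a context $y$ containing $i$. For a fixed realization, any such protocol with loss $\epsilon$ needs $N=\Omega(\log(1/\epsilon)/\log\log(1/\epsilon))$ ports. Ours uses $O(\log(1/\epsilon))$.

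## 5 Discussion

Every KSNC polytope is an affine slice of an LF polytope, through a map that respects quantum realizability and rescales the contextual fraction by a known constant. In the wing that holds the original system, only the original measurements are performed. The assumption of noncontextuality is replaced by Local Agency and the absoluteness of what the friends see.

The equivalence concerns the published table. If the remaining pads were also published, the enlarged table could violate LF even for noncontextual $e$. The contextuality of $e$ would still imply a violation.

One limitation is that a behavior with $\mathrm{CF}=1$ is mapped to $\mathrm U=\eta<1$, rather than to a contradiction in every run. Theorem 4 excludes a lossless version of our type of protocol. We do not know whether a different use of the original measurements can achieve $\eta=1$ for all quantum behaviors. It would also be useful to reach a constant $\eta$ with a table of polynomial size, since our outcome sets grow exponentially with $N$.

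## Appendix A: Proof of Lemma 1

**The subspaces.** We first justify (4). Replace $\mathcal H$ by $\mathcal H\oplus\mathbb C^D$, with every measurement giving 0 on the second summand. This leaves $e$ unchanged.

The space $W_C=\mathrm{span}\{\Pi_{C,u}\psi\}_u$ contains $\psi$, is invariant under every $\Pi_{C,u}$, and has dimension at most $R$. Hence $W=\sum_CW_C$ has dimension at most $KR$. Choose $Z\subseteq\mathbb C^D$ of dimension $D-\dim W$, which is at least $R$. Choose $Z_C\subseteq Z$ of dimension $R-\dim W_C$. Then $V=W\oplus Z$ and $V_C=W_C\oplus Z_C$ satisfy (3).

**The effect of the pads.** Suppose that an experiment generates $g$, $j$ and unpadded results $u^l,v^l$, independently of the pads, with the following properties.

- **(P1)** For $z=1$, the pair $(g,j)$ has law $\pi$. For $z=2$, the flags have law $\pi(g)$.
- **(P2)** For $z=1$, conditional on $(g,j)$ with $j\ge1$, the result $u^j$ has law $e_A$.
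- **(P3)** For $z=2$, the results $u^l$ and $v^l$ agree on $A\cap y$ on every flagged port.

Then the published table is given by (5)–(7). Indeed, if $s^l$ is unpublished, then $u^l+s^l|_A$ is uniform whatever the value of $u^l$. Likewise, for fixed $u^l,v^l$ that agree on $A\cap y$, the padded pair is uniform among the $q^{|A\cup y|}$ agreeing pairs. The pads of different ports are independent. The only published pad is $s^j$, which is uniform and gives the factor $q^{-n}e_A(a^j-s|_A)$ in (5).

**The quantum predictions.** It remains to check (P1)–(P3). For bounded $O$ on $\mathcal H$ and $Q$ supported on $V$,
$$\langle\Omega|O\otimes\bar Q|\Omega\rangle=\mathrm{tr}(OQ)/D.\tag{10}$$

In Alice's wing, each reversed measurement cancels against its inverse, so only the published measurement contributes.

Debbie's projectors are
$$(1-\bar E)^{\otimes(j-1)}\otimes\bar E\otimes1^{\otimes(N-j)}\quad(j\ge1),\qquad(1-\bar E)^{\otimes N}\quad(j=0).$$
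For fixed pads, her unitary writes $c$ into her memory, controlled on these projectors. Since $E\le G_y$, Bob's flag measurement commutes with this unitary. He can therefore reverse her measurement exactly after obtaining the flags.

For $z=1$, the statistics are a coarse-graining of those obtained by measuring $\bar E$, $\bar G_y-\bar E$ and $1-\bar G_y$ on each port. Their ranks are $1$, $R-1$ and $D-R$, so (10) gives (P1). Conditional on $\bar E$, Alice's result has law $\mathrm{tr}(\Pi_{A,u}E)=e_A(u)$. The ports are independent, so (P2) follows.

For $z=2$, the flags have the same law. By (3), the operators $\Pi_{y,v}G_y$ are orthogonal projectors supported on $V$ that sum to $G_y$. A port is flagged and gives $(u,v)$ with probability $\mathrm{tr}(\Pi_{A,u}\Pi_{y,v}G_y)/D$. If $u_i\ne v_i$ for some $i\in A\cap y$, then $\Pi_{A,u}\Pi_{y,v}=0$. This proves (P3). ∎

## Appendix B: Proof of Theorem 1

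Part (c) is Lemma 1 with the choice (4). For parts (a) and (b), we construct LF models from members of $\mathcal N_S$, and then do the reverse.

### B.1 Constructing LF models

Define $\Phi^0$ and $\Phi^1(e)$ by (5)–(7), with $\pi$ conditioned on $j=0$ and on $j\ge1$, respectively. Then
$$\Phi(e)=(1-\eta)\Phi^0+\eta\,\Phi^1(e),$$
where $\Phi^0$ does not depend on $e$ and $\Phi^1$ is affine.

Suppose that the measurements in $S$ have deterministic values $\lambda$ under $e$. Define $P_{C,y}$ by the following sampling procedure. Draw $(g,j)$ from either conditioned version of $\pi$, and draw the pads. Independently on each port, draw $(u^l,v^l)$ from the glued distribution
$$\frac{e_C(u)\,e_y(v)}{e_{C\cap y}(u|_{C\cap y})}\,\big[u=v\text{ on }C\cap y\big],$$
taken to be zero when the denominator vanishes. Its marginals are $e_C$ and $e_y$. Set
$$f_t^l=\lambda|_{S_t}+s^l|_{S_t},\qquad a^l=u^l+s^l|_C,\qquad b^l=v^l+s^l|_y,$$
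keeping $b^l$ only on flagged ports. Set $c=(j,s^j)$ when $j\ge1$.

Condition (1) holds because the law of $v^l$ does not depend on $C$. Condition (2) holds because the law of $u^l$ does not depend on $y$. Properties (P1)–(P3) hold for $x=C$, with the conditioned $\pi$. They also hold for $x=t$, because $e_{S_t}$ is concentrated on $\lambda|_{S_t}$ and $v^l$ agrees with $\lambda$ on $S\cap y$.

We have thus constructed LF models for $\Phi^0$ and $\Phi^1(e)$. By convexity,
$$\Phi^0\in\mathcal L,\qquad\Phi^1(\mathcal N_S)\subseteq\mathcal L.\tag{11}$$

Now let $e$ be arbitrary, and suppose that $we'\le e$ with $e'\in\mathcal N_S$. For $w<1$, the remainder $(e-we')/(1-w)$ is a behavior, and for $w=1$ we have $e=e'$. Hence
$$\Phi(e)\ge(1-\eta)\Phi^0+\eta w\,\Phi^1(e').$$
The right side is $1-\eta+\eta w$ times a member of $\mathcal L$. Maximizing over $w$ gives $\mathrm U(\Phi(e))\le\eta\,\mathrm{CF}_S(e)$.

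### B.2 Extracting a behavior from an LF model

Suppose that $w\wp'\le\Phi(e)$, where $w>0$ and $\wp'$ has an LF model $P_{C,y}$. Every event forbidden by $\Phi(e)$ is forbidden by $\wp'$. Under each $P_{C,y}$, the following statements therefore hold with probability one.

- **(Z1)** If $j\ge1$, then $g^j=1$. This comes from the setting $(C,y,1)$.
- **(Z2)** If $g^l=1$, then $a^l=b^l$ on $C\cap y$. This comes from $(C,y,2)$.
- **(Z3)** If $g^l=1$, then $f_t^l=b^l$ on $S_t\cap y$. This comes from $(t,y,2)$.

By (1) and (2), the law $P(\omega)$ of $\omega=(f,c)$ is independent of $C$ and $y$. Fix $\omega$ with $P(\omega)>0$ and $j\ge1$. Let $e^\omega_C$ be the law of $a^j-s|_C$ under $P_{C,y}(\cdot\,|\,\omega)$. By (2), it does not depend on $y$. By (Z1), $b^j$ is defined, and by (1) its conditional law does not depend on $C$.

*The family $e^\omega$ is non-disturbing.* Take contexts $C,C'$, and set $y=C'$. By (Z2), the marginal of $e^\omega_C$ on $C\cap C'$ is the law of $(b^j-s|_y)|_{C\cap C'}$ under $P_{C,C'}(\cdot\,|\,\omega)$. By (1), that law is the same under $P_{C',C'}(\cdot\,|\,\omega)$. Applying (Z2) again identifies it with the marginal of $e^\omega_{C'}$.

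*It is deterministic on $S$.* Let $i\in S_t\cap C$, and set $y=C$. Then (Z1)–(Z3) give $a^j_i=b^j_i=(f_t^j)_i$, and this value is fixed by $\omega$.

Thus $e^\omega\in\mathcal N_S$. Averaging over $\omega$ and using (5), we obtain
$$w\sum_{\omega:\,j\ge1}P(\omega)\,e^\omega_C(u)=w\,\wp'(j\ge1,\ a^j-s|_C=u\,|\,C,C,1)\le\eta\,e_C(u).\tag{12}$$
The definition of $\mathrm{CF}_S$ now gives $wP(j\ge1)\le\eta\,(1-\mathrm{CF}_S(e))$. Also $wP(j=0)\le1-\eta$, by (6). Adding these inequalities yields $w\le1-\eta\,\mathrm{CF}_S(e)$, which completes the proof of (a).

This argument used the pad published for $z=1$ only through $s|_y$. The models of Section B.1 remain valid when data are discarded. Part (a) therefore also holds for the coarser table of Section 4.2.

### B.3 Supports

If $e'\in\mathcal N_S$ has the same support as $e$, then $\Phi(e')\in\mathcal L$ by (11). It has the same support as $\Phi(e)$ by (5)–(7).

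Conversely, suppose that $\wp'\in\mathcal L$ has the same support as $\Phi(e)$. Then $w\wp'\le\Phi(e)$ for some $w>0$, and $P(j\ge1)>0$. The average of the $e^\omega$ conditional on $j\ge1$ belongs to $\mathcal N_S$. By the equality in (12), it gives $(C,u)$ positive probability exactly when $\Phi(e)$ allows $j\ge1$ and $a^j-s|_C=u$ in the setting $(C,C,1)$. This happens exactly when $e_C(u)>0$, proving (b). ∎

## Appendix C: Proofs of the corollaries

**Corollary 1.** For each $i\in X$, fix $t(i)$ with $i\in S_{t(i)}$. Given an LF model and $\omega$ with $j\ge1$, define a global assignment by
$$\lambda_i(\omega)=(f^j_{t(i)})_i-s_i.$$

Under $P_{C,C}$, the union bound shows that (Z1)–(Z3) all hold outside an event of probability at most $\Delta_C$. When they hold and $j\ge1$, we have $a^j-s|_C=\lambda(\omega)|_C$. Since scores lie in $[0,1]$,
$$\sigma_C-\Delta_C\le P(j=0)\,\beta_0+\sum_{\omega:\,j\ge1}P(\omega)\,\gamma_C(\lambda(\omega)|_C).$$
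The law of $\omega$ is independent of $C$. Averaging with $\mu_C$ and applying (8) to each assignment $\lambda(\omega)$ proves (9).

The bound $\mathcal B\le1$ holds because scores are at most 1 and penalties are nonnegative. On $\Phi(e)$, the penalties vanish, and $\sum_C\mu_C\sigma_C=(1-\eta)\beta_0+\eta\beta(e)$. ∎

**Corollary 2.** Take $D=R=d$, and let $S_1,\dots,S_K$ be the contexts themselves. In $\Phi(e)$, the entries for $x=t$ duplicate those for the context $S_t$, and the entries for $z=1$ do not depend on $y$. Removing the duplicates gives the table of the Bell experiment. It is quantum by Lemma 1.

For a deterministic behavior, the sampling procedure in Section B.1 is a local hidden-variable model. The decomposition there shows that the local weight is at least $1-\eta\,\mathrm{CF}(e)$.

Conversely, any deterministic local strategy gives an LF model. Take $f_t$ to be Alice's answer to the context $S_t$, take $c$ to be Bob's answer to Debbie's measurement, and set all flags to 1. A local component of weight $w$ therefore gives an LF component of $\Phi(e)$ of weight $w$. Theorem 1 implies $w\le1-\eta\,\mathrm{CF}(e)$.

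The same identification turns (9) into a Bell inequality. Its bound is attained on the image of any noncontextual behavior that saturates (8). ∎

## Appendix D: Proofs for Section 4

### D.1 Theorem 2

We use two published results. Every behavior on the cliques of a chordal graph has a global joint distribution [22]. Every cycle of length at least four admits a contextual quantum behavior with binary outcomes [23].

Assume (i), and let $e$ be deterministic on $S$. Its restriction to $X\setminus S$ has a global distribution. Appending the deterministic values gives a global distribution for $e$. Hence $\mathcal N_S=\mathcal N_X$, and Theorem 1 gives (ii). Clearly (ii) implies (iii).

If (i) fails, choose an induced cycle of length at least four outside $S$. Put a contextual quantum behavior on this cycle, and let every other measurement give 0 with certainty. Each clique meets the cycle in at most an edge, so the required commutation relations hold. The resulting behavior is quantum and contextual, but belongs to $\mathcal N_S$. Its image satisfies LF, so (iii) fails. ∎

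### D.2 Theorem 3

Label outcomes by $\pm1$. Let $\mathcal A$ be the affine space of real symmetric $m\times m$ matrices with unit diagonal, and let
$$\mathrm{CUT}=\mathrm{conv}\{\xi\xi^{\mathsf T}:\xi\in\{\pm1\}^m\}.$$
This polytope is full-dimensional in $\mathcal A$, because the functions $1$ and $\xi_i\xi_{i'}$, for $i<i'$, are linearly independent.

For $Y\in\mathcal A$ with entries in $[-1,1]$, define a behavior by $e^Y_{ii'}(u,v)=(1+uvY_{ii'})/4$. Here $i$ and $i'$ label measurements on the two sides of $K_{m,m}$. The unit diagonal forces a noncontextual assignment to give equal values to corresponding measurements. Conversely, an equal mixture of the assignments $(\xi,\xi)$ and $(-\xi,-\xi)$ realizes $Y=\xi\xi^{\mathsf T}$. Thus $e^Y$ is noncontextual exactly when $Y\in\mathrm{CUT}$.

By Tsirelson's construction [24], every Gram matrix of real unit vectors is a matrix of quantum correlators with unbiased marginals. So $e^Y$ is quantum whenever $Y$ is positive semidefinite.

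Extend $Y\mapsto\Lambda(e^Y)$ affinely to $\mathcal A$, and let $\mathcal P$ be the preimage of $\mathcal L$. It is convex, and by hypothesis its positive semidefinite members are exactly the members of $\mathrm{CUT}$.

We claim that $\mathcal P=\mathrm{CUT}$. We first show that every facet of $\mathrm{CUT}$ contains a positive definite matrix (see [25] for a related result).

Suppose that the vectors $\xi$ defining the vertices of a facet are all orthogonal to some $\theta\ne0$. At least two coordinates of $\theta$ are nonzero, say $\theta_1$ and $\theta_2$. The facet then satisfies $(Y\theta)_1=(Y\theta)_3=0$. The first equation involves $Y_{12}$. The second involves $Y_{13}$ but not $Y_{12}$. They are independent on $\mathcal A$, which is impossible for a face of codimension one. Hence the vectors $\xi$ span $\mathbb R^m$, and the average $Y_0$ of the facet's vertices is positive definite.

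If some $Y\in\mathcal P$ violated this facet's inequality, then so would $(1-\tau)Y_0+\tau Y\in\mathcal P$ for every $0<\tau\le1$. For small $\tau$, this matrix is positive definite, a contradiction. The claim follows.

An LF model is described by at most $TM$ nonnegative variables subject to linear equations. Adjoin $Y$ as free variables, and require that the model's table equal $\Lambda(e^Y)$. This gives a polyhedron with at most $TM$ facets whose projection is $\mathrm{CUT}$.

The substitution $\zeta_i=(1-\xi_i\xi_m)/2$ identifies $\mathrm{CUT}$ affinely with the correlation polytope $\mathrm{conv}\{\zeta\zeta^{\mathsf T}:\zeta\in\{0,1\}^{m-1}\}$. Kaibel and Weltge [26], sharpening [27], proved that any polyhedron having this polytope as an affine image has at least $(3/2)^{m-1}$ facets. ∎

### D.3 Theorem 4

Let $\Theta_\nu$ project onto the eigenvalue $\nu$ of $\sum_lE^{(l)}$. Put $p_\nu=\|\Theta_\nu\Psi\|^2$ and $\epsilon=\|D_0\Psi\|^2$. Operators in different wings commute, so (ii) and (iii) give, for $j\ge1$,
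$$\Pi^{(j)}D_j\Psi=D_j\Pi^{(j)}(B_j+B'_j)\Psi=D_jB_j\Psi.\tag{13}$$

The operator $L_j=(1-E^{(j)})\Pi^{(j)}E^{(j)}$ satisfies $\Theta_{\nu-1}L_j=L_j\Theta_\nu$ and $L_j^\dagger L_j=\delta^2E^{(j)}$. Using (i) and (13), we find for $\nu\ge1$ that
$$\delta^2\|\Theta_\nu D_j\Psi\|^2=\|\Theta_{\nu-1}L_jD_j\Psi\|^2=\|(1-E^{(j)})D_jB_j\Theta_{\nu-1}\Psi\|^2\le p_{\nu-1}.$$

Summing over Debbie's outcomes gives
$$p_\nu\le\epsilon+\kappa\,p_{\nu-1},\qquad\kappa=N/\delta^2\ge4.$$
Also $p_0\le\epsilon$, because (i) implies $\Theta_0D_j\Psi=0$ for $j\ge1$. Therefore
$$1=\sum_{\nu=0}^Np_\nu\le\epsilon\sum_{\nu=0}^N\sum_{\alpha=0}^\nu\kappa^\alpha\le\frac{\epsilon\,\kappa^N}{(1-1/\kappa)^2}\le2\epsilon\,\kappa^N.\qquad∎$$
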